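\documentclass[aps,prl,twocolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{Absence of a $T=0$ Critical Conductance at the Crossover from Weak to
Strong Localization in Granular Films with Arbitrary Offset Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crossover from logarithmic to strongly suppressed conductance in ultrathin
metal films has been attributed to a $T=0$ quantum critical point. We examine
this proposal in the standard model of a granular film, allowing long-range
Coulomb interactions and arbitrary offset charges. For bare conductance $g$, in
units of $e^2/h$, we show without perturbation theory that the renormalized
junction conductance is $\max\{g-\ln(E_C/T),0\}+o(g)$ at all temperatures below
the charging energy $E_C$. For every finite $g$ it vanishes as $T\to0$. So does
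the logarithmic frequency average of the full Kubo response of the ground state
to a localized field. The model thus has a sharp, logarithmically drifting
crossover, but no critical conductance.
\end{abstract}

\pacs{71.30.+h, 05.70.Jk, 73.23.Hk, 73.50.-h}
\maketitle

The conductance of a thin disordered film falls logarithmically on cooling while
it is large compared with $e^2/h$, and much faster thereafter. Whether the
Coulomb interaction turns this crossover into a phase transition has long been
debated. Mack {\it et al.}~\cite{Mack} found that the conductance of ultrathin Bi
and Pd films becomes nearly linear in the thickness $d$ above a value $d_c$ which
grows logarithmically on cooling. They collapsed their data onto
\begin{equation}
G=G_{cr}F\big[(d-d_c)T^{-1/\nu z}\big],\qquad F(0)=1, \label{scal}
\end{equation}
with $\nu z\approx7$, and proposed a quantum critical point (QCP), controlled by
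the Drude conductance, at which an electron glass melts. Such melting does occur
in mean-field theory~\cite{Pastor}. For arrays of normal grains a critical
conductance was predicted by Fazio and Sch\"on~\cite{Fazio} and by Efetov and
Tschersich~\cite{ET}. Instanton calculations~\cite{AGKM} and
simulations~\cite{Loh} of regular arrays found insulating behavior instead.

Here we present a nonperturbative treatment of a granular film which has the
ingredients of an electron glass: discrete charges, long-range repulsion and an
arbitrary random potential. We determine the crossover exactly in the limit of
large Drude conductance. We also show that no finite Drude conductance can be a
critical point with $G_{cr}>0$. The second result covers conductances of order
$e^2/h$, where the QCP was proposed and where there is no small parameter.

Our approach is motivated by the description of a resistor as a transmission
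line~\cite{Yurke}, which for a tunnel junction becomes a free field whose end is
confined to a circle~\cite{LZ}. The incoming and outgoing waves are each
Gaussian, however strong the interaction. On a logarithmic time axis they become
two coupled Brownian motions, and the transferred charge becomes the difference
of their enclosed areas, a quantity familiar from Ref.~\cite{BCK}. Charge
conservation then fixes the coupling.

The film is an $L\times L$ periodic square array of grains $i$, with integer
charges $n_i$ and conjugate phases $\phi_i$. Its charging energy is
$\frac12(n-q)\cdot U(n-q)$, where the offsets $q_i$ are arbitrary real numbers.
We set $\hbar=k_B=E_C=1$ and take $T\le1$. We assume only that $U_{ii}\le1$ and
that the eigenvalues of $U$ exceed a fixed $u_0>0$, so a $1/r$ tail is allowed.
The bond $e=(ij)$ has phase $\phi_e=\phi_i-\phi_j$ and bare conductance
$g_e\le g$, where $g\ge1$. All conductances are in units of $e^2/h$. The action
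is that of Ambegaokar, Eckern and Sch\"on~\cite{AES},
\begin{align}
S={}&\int d\tau\,\Big(\tfrac12\dot\phi\cdot U^{-1}\dot\phi-iq\cdot\dot\phi\Big)
\nonumber\\
&+\sum_e\frac{g_eT^2}{4}\iint d\tau\,d\tau'\,
\frac{1-\cos[\phi_e(\tau)-\phi_e(\tau')]}{\sin^2\pi T(\tau-\tau')}, \label{S}
\end{align}
with all winding numbers summed. We use the standard equivalence of its path
integral and operator forms, and make no further approximation. Averages include
a random translation and quarter-turn rotation of the sample, so that all bonds
are equivalent.

We consider two measures of conduction. Let
$X_e=\sqrt{g_e}(\cos\phi_e,\sin\phi_e)$ and
$\langle X_e(t)\cdot X_e(0)\rangle=\int e^{-i\omega t}d\mu(\omega)$. The
renormalized junction conductance is
\begin{equation}
G(T)=\int\frac{\omega/T}{\sinh(\omega/T)}\,d\mu(\omega).
\end{equation}
This is the usual tunneling formula~\cite{Ingold} with the exact phase
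correlator, or equivalently the dc limit of the diamagnetic Kubo term~\cite{ET}.
The second measure includes all vertex corrections. Apply weak electromotive
forces $f_e\cos\omega t$ to a fixed finite set of bonds, and let $Y_f(\omega)/2$
be the absorbed power. An infinite square network of resistors with conductance
$\gamma$ has $Y_f=\gamma|(1-\Pi)f|^2$, where $\Pi$ is the orthogonal projection
onto lattice gradients.

Our first result is that for $g_e=g$,
\begin{equation}
G(T)=\max\{g-\ln(1/T),\,0\}+o(g), \label{A1}
\end{equation}
and, for $\max(T,e^{-g})\le\Omega\le1$,
\begin{equation}
\int_\Omega^1\!Y_f\frac{d\omega}{\omega}=|(1-\Pi)f|^2\!
\int_\Omega^1\!\Big(g-\ln\frac1\omega\Big)\frac{d\omega}{\omega}+o(g^2).
\label{A2}
\end{equation}
Here $g,L\to\infty$ at any relative rate, and the errors are uniform in $U$, $q$,
$T$ and $\Omega$. Our second result is that for every fixed $g$, uniformly in
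$L$, $U$, $q$ and the $g_e\le g$,
\begin{gather}
\lim_{T\to0}G(T)=0, \label{B1}\\
\lim_{\Omega\to0}\frac1{\ln(1/\Omega)}\int_\Omega^1Y_f\frac{d\omega}{\omega}=0
\quad\text{at }T=0. \label{B2}
\end{gather}
A $T=0$ state means any limit of thermal states. We first derive the estimates
common to both results.

Attach to each bond a half line $x>0$ carrying a two-component field $\Phi$, with
Lagrangian $(4\pi)^{-1}\int(\dot\Phi^2-\Phi'^2)dx$ and boundary value
$\Phi(0,t)=X(t)$. In imaginary time $\Phi$ is the sum of two independent parts.
One is a free field vanishing at $x=0$. The other is the harmonic extension
$\sum_{\omega'}X_{\omega'}e^{-i\omega'\tau-|\omega'|x}$, summed over Matsubara
frequencies, whose action is the second line of Eq.~(\ref{S}). In real time
\begin{equation}
\Phi=a(t+x)+b(t-x),\qquad X=a+b. \label{ab}
\end{equation}
The derivatives $a'$ and $b'$ are $(\Phi'\pm\dot\Phi)/2$. Applied to the harmonic
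extension, either combination retains frequencies $\omega'$ of only one sign. All
moments of that part therefore vanish by translation invariance in $\tau$,
whatever the offsets. Hence the incoming waves, taken by themselves, are exactly
free thermal fields. Different bonds and components are independent, and
$a(h)=\int h\,a\,dt$ with $\int h=0$ is Gaussian with variance per component
\begin{equation}
\int_0^\infty\frac{d\omega}{2\omega}\coth\frac{\omega}{2T}\,|\hat h(\omega)|^2 .
\label{gauss}
\end{equation}
The same holds for $b$. By locality $X(t)$ commutes with $a'$ at later times and
with $b'$ at earlier times.

Write $\|F\|^2=\langle F^\dagger F\rangle$, and let $C$ denote constants
independent of $g,L,U,q,T$. Equations (\ref{ab}) and (\ref{gauss}), and the sum
rule for the double commutator of $X$ with the charging energy, give
\begin{equation}
\frac{d\mu}{d\omega}\le\frac C{\omega}\coth\frac{\omega}{2T},\qquad
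\int\omega\tanh\frac{\omega}{2T}\,d\mu\le2g, \label{mu}
\end{equation}
the first for $\omega\ne0$. The second implies $\|X(t)-X(0)\|^2\le Cg|t|$.

To coarse grain, fix a smooth probability density $\chi$ on $[1,2]$ and put
$\chi_k(x)=e^{-k}\chi(e^{-k}x)$. We call the integer $k\le1+\ln(1/T)$ the scale.
Let $a_k$, $b_k$ and $X_k^\pm$ be the averages of $a(x)$, $b(-x)$ and $X(\pm x)$
against $\chi_k$. Then
\begin{equation}
\Phi_k\equiv a_k+b_k=X_k^-+\zeta^a_k=X_k^++\zeta_k^b, \label{noise}
\end{equation}
where $\zeta_k^a=\int\chi_k(x)[a(x)-a(-x)]dx$ and its analog $\zeta_k^b$ are
Gaussian with variance $O(1)$. Comparing Fourier multipliers by means of
Eq.~(\ref{mu}), we find
\begin{align}
\|\Phi_k\|^2&=\mu(|\omega|\le e^{-k})+O(\sqrt g),\nonumber\\
G(T)&=\mu(|\omega|\le T)+O(1),\label{dict}\\
\|\Phi_0-X(0)\|^2&\le C\ln(2g).\nonumber
\end{align}

The $\Phi_k$, $a_k-a_l$ and $b_k-b_l$ are linear in the fields at $x>0$, $t=0$.
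We call them linear variables. Their commutators are bounded numbers, and vanish
between different components or bonds. Say that such a variable $y$ has size $c$
if $\langle e^{\lambda y}\rangle\le2e^{\lambda^2c^2}$ for all real $\lambda$. The
differences have size $C|k-l|^{1/2}$. Each $\Phi_k$ has size $C\sqrt g$, because
the harmonic extension is a probability average of $X(\tau)$, and H\"older's
inequality for traces bounds the time-ordered moments of $X$ by powers of
$\sqrt g$. By the Baker--Hausdorff and Cauchy--Schwarz formulas, sizes add under
sums up to a constant factor. Polarization and reordering then bound the
expectation of any product by a constant times the product of the sizes. For
commuting Hermitian operators we also have
\begin{equation}
\|y_1y_2\|^2\le\|y_1\|\,\|y_1y_2^2\|. \label{comm}
\end{equation}

We next express the transferred charge through these variables. With $u=t+x$ and
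$v=t-x$, define $\Theta(u,v)$ up to a constant by the compatible equations
\begin{equation}
\partial_u\Theta=\Phi\times a'(u),\qquad\partial_v\Theta=-\Phi\times b'(v),
\label{theta}
\end{equation}
where $\times$ is the planar cross product. At $x=0$,
$\dot\Theta/2\pi=X\times\Phi'/2\pi$ is the junction current, and the equation of
motion of $\phi_i$ reads $(\dv\dot\Theta)_i=2\pi\dot n_i$. Let $\Theta_k$ be the
average of $\Theta$ with $u$ and $-v$ drawn independently from $\chi_k$, so that
$\Theta_{-\infty}$ is the boundary value. Integrating Eq.~(\ref{theta}) first in
$u$ and then in $v$ gives the exact identity
\begin{equation}
\Theta_k-\Theta_l=\Phi_l\times\delta a-\Phi_k\times\delta b
+\Lambda^a_{kl}-\Lambda^b_{kl}. \label{id}
\end{equation}
Here $\delta a=a_k-a_l$, $\delta b=b_k-b_l$, and
\[
\Lambda^a_{kl}=-\int w(x)\,[a(x)-a_l]\times a'(x)\,dx
\]
with $w(x)=\int_0^x(\chi_k-\chi_l)$. The area $\Lambda^b$ is defined likewise
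from $b(-x)$. For neighboring scales, Eq.~(\ref{noise}) turns this into
\begin{equation}
\Theta_k-\Theta_{k+1}=X^-_{k+1}\times\delta a-X^+_k\times\delta b+Q^a+Q^b,
\label{unit}
\end{equation}
where $Q^a$ and $Q^b$ are quadratic forms of zero mean in $a$ alone and in $b$
alone.

Quantities built from one wave are controlled by Wick's theorem. For $l=k+1$,
both $\delta a$ and $\Lambda^a$ have variance $O(1)$. There is no ultraviolet
divergence, since $w$ is smooth and large negative frequencies are thermally
suppressed. Both are integrals of $a'$ against bounded kernels over times of
order $e^k$. As $|\langle a'(t)a'(0)\rangle|\le C/t^2$, their covariances decay
exponentially with the difference of scales. Using
\[
\Lambda^a_{kl}=\sum_{k\le r<l}\big[\Lambda^a_{r,r+1}
+(a_{r+1}-a_l)\times(a_r-a_{r+1})\big]
\]
we obtain, for any set of nonoverlapping intervals $[k,l]$,
\begin{equation}
\Big\|\sum\Lambda_{kl}\Big\|^2\le C\sum(l-k)^2. \label{area}
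\end{equation}
Now let $Q$ be a polynomial of zero mean in such quantities, built from one wave
at scales at most $l$. Its autocorrelation decays as $(e^l/t)^2$, so
\begin{equation}
\Big\|\frac1{t_0}\int_0^{t_0}Q(t)\,dt\Big\|\le C(e^l/t_0)^{1/2}, \label{avg}
\end{equation}
up to a power of the number of scales involved.

Let $P_k$ project onto frequencies $|\omega|>e^{-k}$ in the Hilbert space with
norm $\|\cdot\|$. By the spectral theorem,
$\|P_kF\|\le C\sup_{|t|\le e^k/2}\|F(t)-F\|$. Likewise $\|(1-P_k)F\|$ is at most
$C$ times the norm of the average of $F$ over any time $t_0\le e^k$. Equation
(\ref{id}) also holds between $\chi_k$ and a shifted copy of it, which gives
\begin{equation}
\|P_k\Theta_k\|\le C\sqrt g. \label{slow}
\end{equation}
Let $F$ be a polynomial in linear variables of scales at least $m\ge l+2$. Over
the time $t_0=e^{(l+m)/2}$ each of these changes by an amount of size
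$Ct_0e^{-m}$. Averaging $F(t)Q(t)$ over this time and using Eq.~(\ref{avg}), we
get
\begin{equation}
|\langle FQ\rangle|,\ \ \|(1-P_m)(FQ)\|\ \le\ Ce^{-(m-l)/4}, \label{sep}
\end{equation}
up to powers of $g$ and of the number of scales. The second bound is asserted
only for linear $Q$.

The charging energy limits the slow fluctuations of $n$. Independent random
rounding shows that $q$ can be shifted by integers so that $q\cdot Uq\le L^2/4$.
Let $\mathcal Z[q]$ be the partition function, allowing offsets which depend on
$\tau$. Equation (\ref{S}) gives $\mathcal Z[q]\le\mathcal Z[0]$. Expanding in
tunneling events represents $\mathcal Z$ as a sum over histories $n(\tau)$ with
positive weights, symmetric under $n\to-n$ when $q=0$. Jensen's inequality then
gives $\mathcal Z[q]\ge e^{-L^2/8T}\mathcal Z[0]$ for our static offsets. With
$y=U^{1/2}(n-q)$, completing the square yields
\[
\big\langle e^{\int h\cdot y}\big\rangle
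=e^{\frac12\int h^2}\frac{\mathcal Z[q+U^{-1/2}h]}{\mathcal Z[q]}
\le e^{\frac12\int h^2+L^2/8T}.
\]
Average over a Gaussian $h$ of variance $1/2$ in each of the at most $2L^2/T$
real modes with $|\omega'|\le1$, and apply Jensen's inequality again. These modes
then contribute at most $4L^2$ to $\langle y^2\rangle$. A spectral line at real
frequency $\omega$ is shared among Matsubara modes in proportion to
$1/(\omega^2+\omega'^2)$. For $|\omega|\le1$ a fixed fraction lies in
$|\omega'|\le1$. Hence $\|(1-P_0)(n_i-q_i)\|^2\le C/u_0$.

To transfer this bound to $\Theta_0$, average Eq.~(\ref{unit}) with $k<0$ over
$0<t<t_0=e^{k/2}$. Replace $X^-_{k+1}(t)$ by $X(0)$ and $X_k^+(t)$ by $X(t_0)$.
All factors in these products commute, so by Eq.~(\ref{comm}) the error is at
most $C\sqrt g\,t_0^{1/4}$. What remains is at most $C\sqrt g\,e^{k/4}$ by
Eq.~(\ref{avg}). Summing over $k<0$ gives
$\|(1-P_0)(\Theta_{-\infty}-\Theta_0)\|\le C\sqrt g$. With Eq.~(\ref{slow}) and
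the fluctuation-dissipation theorem, we conclude that for $k\ge0$
\begin{gather}
\|P_k\dv\Theta_0\|\le C\sqrt g, \label{div}\\
\|P_k\,f\cdot\Theta_0\|=\Big[2\!\int_{e^{-k}}^1\!\!Y_f\coth\frac\omega{2T}
\frac{d\omega}\omega\Big]^{1/2}\!\!+O(\sqrt g). \label{fdt}
\end{gather}

We now prove Eqs.~(\ref{A1}) and (\ref{A2}). It suffices to show that every
sequence of samples and temperatures with $g,L\to\infty$ has a subsequence along
which they hold. Let $J=\lceil\min\{g,\ln(1/T)\}\rceil$, and assume
$J/g\to\sigma_1$. If $\sigma_1=0$, both claims follow from Eqs.~(\ref{mu}),
(\ref{dict}), (\ref{id}), (\ref{area}), (\ref{slow}) and (\ref{fdt}). Otherwise,
for $0\le\sigma\le\sigma_1$ put $k=\lfloor J\sigma/\sigma_1\rfloor$ and
\[
Z(\sigma)=\frac{\Phi_k}{\sqrt g},\quad A(\sigma)=\frac{a_k-a_J}{\sqrt g},\quad
B(\sigma)=\frac{b_k-b_J}{\sqrt g}.
\]
These have bounded sizes and commutators $O(1/g)$. Along a subsequence, their
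moments at rational $\sigma/\sigma_1$ converge to those of a classical,
translation-invariant process on the infinite lattice, with
$Z=Z(\sigma_1)+A+B$.

Let $\sigma$ run from $\sigma_1$ down to $0$. By Eq.~(\ref{gauss}) the components
of $A$ are independent Brownian motions with variance rate $1/2$, and so are
those of $B$. By Eq.~(\ref{sep}) their increments are orthogonal to all
polynomials in the preceding values of $Z$, $A$ and $B$. Thus all three are
martingales in their common filtration. Regard $Z_e$ as a complex number. Since
$X_e=\sqrt g\,e^{i(\phi_i-\phi_j)}$, the last line of Eq.~(\ref{dict}) shows that
the defects
\[
\rho_e=|Z_e|^2-(1-\sigma),\qquad\rho_p=Z_1Z_2-Z_3Z_4
\]
vanish at $\sigma=0$. Here $(1,2)$ and $(3,4)$ are the two paths between opposite
corners of the plaquette $p$. In particular $|Z_e|\le1$ throughout.

Charge conservation supplies a third constraint. Sum Eq.~(\ref{id}) over a
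partition of $[0,\sigma]$ of mesh $\epsilon$. By Eq.~(\ref{area}) the areas
contribute $O(g\sqrt\epsilon)$. Letting $g\to\infty$ and then $\epsilon\to0$, we
identify $(\Theta_0-\Theta_k)/g$ with $M+D$, where
\[
M=\int_\sigma^0Z\times d(A-B),\qquad D=-\int_\sigma^0dA\times dB
\]
are an It\^o integral and a covariation. Let $\Psi$ be a finite sum of increments
within $[0,\sigma)$, each multiplied by a polynomial in strictly preceding
values. By Eq.~(\ref{sep}), $(1-P_k)\Psi\to0$. By Eqs.~(\ref{slow}) and
(\ref{div}), $P_k\dv(\Theta_0-\Theta_k)/g\to0$. Hence $\E[\Psi\dv(M+D)]=0$. Such
sums approximate $\dv M$, so that
\begin{equation}
\|\dv M\|\le\|\dv D\|. \label{kirch}
\end{equation}

To solve the constraints we use an energy estimate of the kind known for backward
stochastic equations~\cite{PP}. Let $W(\sigma)$ be the integral over $[0,\sigma]$
of the summed $L^2$ norms of the drift rates of $\rho_e$, $\rho_p$ and $D_e$. Let
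$\alpha(\sigma)^2$ be $\E(\rho_e^2+|\rho_p|^2)$ plus the mean quadratic variation
rates of $\rho_e$, $\rho_p$ and $\dv M$. The value of a defect at $\sigma$, its
later martingale increment and its later drift sum to zero, and the first two are
orthogonal. Together with Eq.~(\ref{kirch}) this gives
\begin{equation}
\int_0^\sigma\alpha^2\le CW(\sigma)^2. \label{energy}
\end{equation}

For a converse bound, keep $\sigma$ a fixed distance below $1$. Write the matrix
of covariation rates of $B$ with $A$ as $R/2$. It is a contraction, $\|R\|\le1$,
by the Cauchy--Schwarz inequality. For a finitely supported vector $\xi$, the
quadratic variation rate of $\xi\cdot(A\pm B)$ is therefore
\begin{equation}
|\xi|^2\pm\xi\cdot R\xi\ \ge\ \tfrac12|(1\pm R)\xi|^2. \label{contr}
\end{equation}
On each bond use the unit vectors $\hat r_e=Z_e/|Z_e|$ (set $\hat r_e=1$ if
$Z_e=0$) and $\hat\theta_e=i\hat r_e$. Let $\xi_p$ and $\xi_i$ be the signed sums
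of $\hat\theta_e$ around a plaquette and out of a grain. Define $R_0=-1$ on the
$\hat r_e$ and $R_0=2\Pi-1$ on the $\hat\theta_e$. Then $R_0\xi_p=-\xi_p$ and
$R_0\xi_i=\xi_i$.

The martingale parts of $d\rho_e/2$,
$\operatorname{Im}(d\rho_p/\hat r_1\hat r_2)$ and $d\dv M$ equal
$\sqrt{1-\sigma}$ times
\[
\hat r_e\cdot d(A+B),\quad\xi_p\cdot d(A+B),\quad\xi_i\cdot d(A-B),
\]
with errors in the coefficients bounded by $C$ times the adjacent defects. So
Eq.~(\ref{contr}) gives $\E|(R-R_0)\xi|^2\le C\alpha^2$ for
$\xi=\hat r_e,\xi_p,\xi_i$. For any $\lambda\ge3$ we can expand
\[
\hat\theta_e=\sum_ih_i\xi_i+\sum_ph_p\xi_p+\xi_*,
\]
with nonrandom $h$, $\sum h^2\le C\ln\lambda$ and $|\xi_*|\le C/\lambda$. To see
this, note that $\sum\xi_i\xi_i^T+\sum\xi_p\xi_p^T$ is the lattice Laplacian,
with symbol $\Delta=4-2\cos\kappa_1-2\cos\kappa_2$, and write
$1=(\Delta+\lambda^{-2})(\Delta+\lambda^{-2})^{-1}$. Then $\sum h^2$ and
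$|\xi_*|^2$ are the Brillouin zone averages of $\Delta/(\Delta+\lambda^{-2})^2$
and $\lambda^{-4}/(\Delta+\lambda^{-2})^2$.

By translation invariance, the mean square of one fixed component of
$(R-R_0)\xi_i$, summed over $i$, is at most $\E|(R-R_0)\xi_0|^2$. The same holds
for plaquettes. The Cauchy--Schwarz inequality thus bounds every matrix element
of $R-R_0$ in $L^2$ by $C(\alpha\sqrt{\ln\lambda}+1/\lambda)$. The drifts depend
on finitely many of these elements, with bounded coefficients. At $R=R_0$ the
drift of $D_e$ vanishes because $R_0$ is symmetric, and that of $\rho_e$ is
$2\Pi_{ee}-1=0$. That of $\rho_p$ is
$-2(\hat r_1\hat r_2\Pi_{12}-\hat r_3\hat r_4\Pi_{34})$, which is $O(\alpha)$
because $\Pi_{12}=\Pi_{34}$ by reflection symmetry. Therefore
\begin{equation}
W'\le C\big(\alpha\sqrt{\ln\lambda}+1/\lambda\big). \label{drift}
\end{equation}

Integrate this over a step $\epsilon=c/\ln\lambda$, with $c$ a small constant.
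Equation (\ref{energy}) gives $W(\sigma+\epsilon)\le2W(\sigma)+C/\lambda$.
Starting from a point where $W=0$, $\lfloor\ln\lambda\rfloor$ steps cover a
length of at least $c/2$ and leave $W\le C\lambda^{\ln2-1}$. Letting
$\lambda\to\infty$ and repeating, we find $W\equiv0$. Hence, by continuity at the
end point,
\begin{equation}
|Z_e(\sigma)|^2=1-\sigma,\qquad D=0,\qquad R=R_0
\end{equation}
on $[0,\sigma_1]$, the last almost everywhere. The first equality and
Eq.~(\ref{dict}) prove Eq.~(\ref{A1}). For $T<e^{-g}$ one uses
$\mu(|\omega|\le T)\le\mu(|\omega|\le e^{-g})=o(g)$.

Since $D=0$, the quantity $f\cdot(\Theta_0-\Theta_k)/g$ is approximated by sums
$\Psi$, on which $P_k$ acts as the identity in the limit. With Eq.~(\ref{slow}),
\[
\frac{\|P_k f\cdot\Theta_0\|^2}{g^2}\to\E(f\cdot M)^2
=2|(1-\Pi)f|^2\!\int_0^\sigma\!(1-\sigma')d\sigma'.
\]
In Eq.~(\ref{fdt}) the thermal factor is at least $1$, and tends to $1$ when
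$\sigma<\sigma_1$. Monotonicity in $\Omega$ then gives Eq.~(\ref{A2}).

We turn to Eq.~(\ref{B1}), with $g$ fixed and absorbed into $C$. The argument is
in the spirit of the Mermin--Wagner theorem~\cite{MW}: a frozen phase would let
slow waves pump an unbounded charge onto a grain. Replace $\chi$ by the broad
density $s^{-1}\sum_{r=0}^{s-1}\chi_r$. For small $T$ the estimates up to
Eq.~(\ref{fdt}) persist, with constants depending on $s$. The following have
constants independent of $s$. By Eq.~(\ref{gauss}), $\|\zeta_k^a\|^2\le C/s$, and
so $\Phi_k$ has size $C$. For $0\le j<l$ and $l\ge s$, the difference $a_j-a_l$
has size $C\sqrt l$ and $\|\Lambda_{jl}\|\le Cl$, since both are averages of
their former versions.

Consider $s$ triples of scales $(j,l,m)=(j,j^3,j^3+j)$, each starting where the
previous one ends. The function $k\mapsto\hat\chi(\omega e^k)$ has uniformly
bounded variation, so the squared increments of $X_k^-$ along all these scales
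sum to at most $C$. For one of the triples, therefore,
\begin{equation}
\|\Phi_j-\Phi_m\|^2+\|\Phi_l-\Phi_m\|^2\le C/s. \label{flat}
\end{equation}
Put $\delta a=a_j-a_l$ and $\eta=\delta a+\delta b=\Phi_j-\Phi_l$. Let
$\Psi=\Phi_m\times\delta a$ on a bond $e$ leaving the grain $i$. We evaluate
$\langle\Psi\dv(\Theta_j-\Theta_l)_i\rangle$ in two ways as $j\to\infty$.

First, $\|\Psi\|\le C\sqrt l$, and $(1-P_m)\Psi$ is exponentially small in $j$ by
Eq.~(\ref{sep}). Equations (\ref{id}) and (\ref{area}) show that
$\Theta_0-\Theta_j$ and $\Theta_l-\Theta_m$ have norm $O(j)$. By
Eqs.~(\ref{slow}) and (\ref{div}) so does $P_m\dv(\Theta_j-\Theta_l)$. The
expectation is thus $O(j\sqrt l)=o(l)$.

Second, on each of the four bonds at $i$ write Eq.~(\ref{id}) as
\[
\Theta_j-\Theta_l=(\Phi_j+\Phi_l)\times\delta a-\Phi_j\times\eta
+\Lambda^a-\Lambda^b .
\]
Replacing $\Phi_j+\Phi_l$ by $2\Phi_m$ changes the expectation by at most
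$Cls^{-1/4}$, by Eqs.~(\ref{comm}) and (\ref{flat}). Equation (\ref{sep}) then
lets us replace the two factors $\delta a$ by their covariance. This yields
$l\|\Phi_m\|^2+o(l)$ on $e$, and $o(l)$ on the other bonds. The term
$\Phi_j\times\eta$ contributes $O(\sqrt l)$. The term $\Lambda^a$ is negligible
by Eq.~(\ref{sep}), since $\delta a\,\Lambda^a$ is odd in $a$. For $\Lambda^b$,
substitute $\delta a=\eta-\delta b$ in $\Psi$. The part with $\delta b$ is
negligible for the same reason, and the rest is at most
$\|\Phi_m\times\eta\|\,\|\Lambda^b\|\le Cls^{-1/4}$.

Comparing the two evaluations gives $\|\Phi_m\|^2\le Cs^{-1/4}$ once the first
$j$ is large enough. The same bound follows for $\|X_m^-\|^2$. As $s$ is
arbitrary and $m$ is bounded independently of the sample, for every $\epsilon>0$
there is an $\Omega>0$ with
\begin{equation}
\mu(|\omega|\le\Omega)\le\epsilon\quad\text{for all }T\le\Omega. \label{noatom}
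\end{equation}
This proves Eq.~(\ref{B1}).

For Eq.~(\ref{B2}), return to the original $\chi$ and set $T=0$. Let
$S_j=P_{j+1}-P_j$ and $x_j=\|S_jX\|^2$. By Eq.~(\ref{fdt}) we must show that
$\sum_{j=0}^J\|S_j\Theta_0\|^2=o(J)$. Equation (\ref{noatom}) and the
Cauchy--Schwarz inequality give $\sum_{j=0}^J\sqrt{x_j}=o(\sqrt J)$. For a fixed
large $s$ and $j>s$, write
\[
\Theta_0=\sum_{0\le k<j-s}(\Theta_k-\Theta_{k+1})+\Theta_{j-s},
\]
and use Eq.~(\ref{unit}) in the sum. By Eq.~(\ref{avg}) its $Q$ terms contribute
at most $Ce^{-s/2}$ to each $\|S_j\Theta_0\|$.

Removing a quantum of frequency $\omega$ lowers the energy by $\omega$, and the
energy cannot become negative. In a state $\psi$ of energy at most $E$ the quanta
of either wave thus carry energy at most $E$, and
\[
\|a(h)\psi\|^2\le C\|\psi\|^2\int_0^\infty\frac{d\omega}\omega
\Big(1+\frac E\omega\Big)|\hat h|^2 .
\]
Decompose the vector $X^-_{k+1}|0\rangle$ into its shells $r\le j$ and a
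remainder of lower energy. The $r$th shell has norm at most
$C\min(1,e^{2(r-k)})\sqrt{x_r}$. Only frequencies $|\omega|\le e^{-r}$ of
$\delta a$ can take it to shell $j$, and the multiplier of $\delta a$ is
$O(\omega e^k)$. Its contribution is therefore $S_j$ applied to a vector which is
independent of $j$ and has norm at most $Ce^{-|k-r|}\sqrt{x_r}$. The remainder
contributes at most $Ce^{k-j}$. The terms with $\delta b$ behave identically.
Since the $S_j$ are orthogonal, Minkowski's inequality gives
\begin{equation}
\Big[\sum_{s<j\le J}\|S_j(\Theta_0-\Theta_{j-s})\|^2\Big]^{1/2}
\le Ce^{-s/2}\sqrt J+o(\sqrt J). \label{uv}
\end{equation}

It remains to treat $\Theta_k$ with $k=j-s\to\infty$. By Eq.~(\ref{theta}),
$e^k\dot\Theta_k$ has the same form as Eq.~(\ref{unit}). Its terms containing
$X_k^\pm$ tend to zero, by Eqs.~(\ref{comm}) and (\ref{noatom}). In its quadratic
term in $b$ we may replace $b$ by $-a$. Indeed, let $h_-$ and $h_+$ have zero
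mean and be supported at negative and positive times. With subscripts denoting
components,
\begin{multline*}
b_1(h_-)b_2(h_+)-a_1(h_-)a_2(h_+)\\=b_1(h_-)X_2(h_+)-X_1(h_-)a_2(h_+).
\end{multline*}
Both products on the right have commuting factors, and so tend to zero when
$h_\pm$ are dilated by $e^k$. Products of this form span a dense set of
two-quantum states, because a nonzero positive-frequency function cannot vanish
on a half line. By scale invariance the approximation is uniform in $k$. Finally,
setting $X=0$ and $b=-a$ turns $\Theta(u,v)$ into the area
$\int_v^u[a-a(v)]\times da$, whose average obeys Eq.~(\ref{avg}). Hence
$\|S_j\Theta_{j-s}\|\le Ce^{-s/2}+o(1)$. Combining this with Eq.~(\ref{uv}) and
letting $s\to\infty$ proves Eq.~(\ref{B2}).

These results can be compared with the analysis of Ref.~\cite{Mack} by taking the
Drude conductance $g$ to be linear in thickness. Equation (\ref{A1}) then
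contains two features of the data: a sharp onset of linear dependence on $d$, and
an onset thickness which grows as $\ln(1/T)$. Neither requires a QCP. A fixed
critical value of $g$ in Eq.~(\ref{scal}) would have $G=G_{cr}$ at all
temperatures, contradicting Eq.~(\ref{B1}). For the same reason the thickness at
which $G=G_{cr}$ cannot saturate as $T\to0$. Equation (\ref{B2}) likewise
excludes a nonzero limit of $Y_f$ as $\omega\to0$.

A moving center $g_c(T)$ does not permit a finite $\nu z$ either, if
Eq.~(\ref{scal}) is to cover the linear regime. Let $\ell=\ln(1/T)$. By
Eq.~(\ref{A1}), $g_c\le\ell+o(\ell)$, and the film with $g=3\ell$ has
$G\simeq2\ell$. At the lower temperature given by $\ell+\sqrt\ell$, the same
argument of $F$ is reached at $g=g_c+o(1)$, where $G=o(\ell)$. The two points
cannot lie on one curve.

In previous work the logarithm in Eq.~(\ref{A1}), with its coefficient, was
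obtained at one loop with winding numbers neglected~\cite{ET}. That flow was
extended to random $g_e$ in Ref.~\cite{FIS}. The scale $e^{-g}$ also appears in
the instanton gas of Ref.~\cite{AGKM}, derived for $g\gg1$. What is added here is
that the law is asymptotically exact on both sides of the crossover, for every
offset pattern and every admissible interaction, and that Eqs.~(\ref{B1}) and
(\ref{B2}) hold at all couplings. Loh {\it et al.}~\cite{Loh} had noted that even
a regular array need not, {\it a priori}, always flow to weak coupling.
Correlation inequalities, used for a single rotor in Ref.~\cite{SZ}, require a
positive weight for the phases, which offset charges destroy.

The conclusions have limits. Equation (\ref{S}) neglects the level spacing of the
grains, and with it quantum interference, and we have not shown that it describes
homogeneous Bi or Pd films. We control $G(T)$ and the frequency-averaged response
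on every fixed length scale, but not the full dc response of an infinite sheet to
a uniform field. We do not derive the hopping law or the fitted value
$\nu z\approx7$. Nor do we exclude a glass transition between two states of
vanishing conductance. If the electron glass of this model does melt at $T=0$,
the junction conductance is zero at the transition and on both sides of it.

\begin{thebibliography}{99}
\bibitem{Mack} A. M. Mack, N. Markovi\'c, C. Christiansen, G. Martinez-Arizala,
and A. M. Goldman, arXiv:cond-mat/9807040.
\bibitem{Pastor} A. A. Pastor and V. Dobrosavljevi\'c, Phys. Rev. Lett. {\bf 83},
4642 (1999).
\bibitem{Fazio} R. Fazio and G. Sch\"on, Phys. Rev. B {\bf 43}, 5307 (1991).
\bibitem{ET} K. B. Efetov and A. Tschersich, Europhys. Lett. {\bf 59}, 114
(2002).
\bibitem{AGKM} A. Altland, L. I. Glazman, A. Kamenev, and J. S. Meyer,
arXiv:cond-mat/0507695; J. S. Meyer, A. Kamenev, and L. I. Glazman,
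arXiv:cond-mat/0401343.
\bibitem{Loh} Y. L. Loh, V. Tripathi, and M. Turlakov, arXiv:cond-mat/0501749.
\bibitem{Yurke} B. Yurke and J. S. Denker, Phys. Rev. A {\bf 29}, 1419 (1984).
\bibitem{LZ} S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Mech. P05003
(2004).
\bibitem{BCK} G. Ben Arous, M. Cranston, and W. S. Kendall, Proc. Sympos. Pure
Math. {\bf 57}, 193 (1995).
\bibitem{AES} V. Ambegaokar, U. Eckern, and G. Sch\"on, Phys. Rev. Lett.
{\bf 48}, 1745 (1982).
\bibitem{Ingold} G.-L. Ingold and Yu. V. Nazarov, in {\it Single Charge
Tunneling}, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).
\bibitem{PP} E. Pardoux and S. Peng, Systems Control Lett. {\bf 14}, 55 (1990).
\bibitem{MW} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133 (1966).
\bibitem{FIS} M. V. Feigel'man, A. S. Ioselevich, and M. A. Skvortsov,
arXiv:cond-mat/0404350.
\bibitem{SZ} H. Spohn and W. Zwerger, J. Stat. Phys. {\bf 94}, 1037 (1999).
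\end{thebibliography}

\end{document}
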